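\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hd}[1]{\smallskip\noindent\emph{\bfseries #1}}

\begin{document}

\title{Optimal bound on Chern number from quantum metric in multi-band systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a Dirac model the Chern density is fixed by the quantum metric. For a general multi-band insulator in $2N$ dimensions this identity becomes an inequality, whose optimal constant was known for $N\le2$. Here we prove that for every $N\ge10$, and for any number of occupied and empty bands, the quantum volume $V$ and the $N$th Chern number obey $V\ge\pi^N|C_N|$. The constant is optimal. We find all cases of pointwise equality and give models that attain the bound for every $C_N$. In the remaining dimensions we determine the optimal constant within a factor $45/32$ for $N=3$ and within a factor $3$ for $4\le N\le9$.
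\end{abstract}

\maketitle

\hd{Introduction.} The topology of a band insulator limits how slowly its quantum states can vary. The variation is measured by the quantum metric $g$ \cite{pv,ma}, and the topology by the Berry curvature $F$. In two dimensions, $\sqrt{\det g}\ge|\tr F_{12}|/2$ for any number of bands, so the quantum volume of the Brillouin zone is at least $\pi|C_1|$ \cite{roy,om}. Higher Chern numbers govern the quantum Hall effect in higher dimensions, which can be reached with pumping parameters \cite{ppz}.

Zhang \cite{zhang} showed that for Dirac models in $2N$ dimensions the $N$th Chern density is, up to sign, a constant multiple of $\sqrt{\det g}$; see also Ref.~\cite{mzg}. He left open the case of multi-band systems. Four dimensions have since been settled. Sharp second-Chern bounds were obtained for Kramers pairs and $U(2)$ doublets \cite{ljqy,zpyw,hyc}. Palumbo \cite{pal} and Lim, Jung and Yang \cite{ljy} identified the optimal constant in such bounds with the comass of a form on the classifying space, in the sense of calibrated geometry \cite{hl,gmm}. Reference~\cite{ljy} determines it for the indecomposable invariant forms through degree four. In particular it shows that the four-dimensional Dirac constant is optimal for arbitrary complex bands. To our knowledge, the optimal multi-band constant was not known in any even dimension above four.

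In this paper we find this constant for all $N\ge10$, and bound it from both sides for $3\le N\le9$. The answer differs from the four-dimensional one: the optimal bands are not Dirac bands, but bands in which a single state moves through a complex projective space. We write the Chern density as a sum of Gaussian averages, and estimate each term through the distribution of the interband weight over the occupied and the empty states.

\hd{Quantum metric and Chern density in a multi-band system.} Consider a smooth Hamiltonian on the $2N$-dimensional Brillouin zone, with a gap between $r$ occupied states $|n\rangle$ and $s$ empty states $|m\rangle$. No symmetry or degeneracy is assumed. In local orthonormal frames, define the $r\times s$ matrices $(X_a)_{nm}=\langle\partial_an|m\rangle$. Then
\begin{equation}
g_{ab}=\mathrm{Re}\tr X_aX_b^\dagger,\quad
F_{ab}=i(X_aX_b^\dagger-X_bX_a^\dagger),
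\end{equation}
with the normalization of Ref.~\cite{zhang}. All products of forms below are wedge products. Put $\theta=\sum_aX_a\,dk^a$ and
\begin{equation}
\Omega=\tfrac i2\theta\theta^\dagger=\tfrac12F,\qquad
\Omega'=\tfrac i2\theta^\dagger\theta .
\end{equation}
The Chern number and the quantum volume are
\begin{equation}
C_N=\int\frac{\tr\Omega^N}{\pi^NN!},\qquad
V=\int\sqrt{\det g}\,d^{2N}k .
\end{equation}
Where $\det g=0$, the $X_a$ are linearly dependent over the reals and $\tr\Omega^N=0$. Elsewhere we define $\eta$ by
\begin{equation}\label{eta}
\tr\Omega^N=N!\,\eta\,\sqrt{\det g}\,d^{2N}k .
\end{equation}
Let $K_N$ be the supremum of $|\eta|$ over all $r$, $s$ and $X_a$. Thus $K_N/\pi^N$ is the comass of the $N$th Chern character form on large complex Grassmannians, and every insulator obeys
\begin{equation}\label{vol}
V\ge\pi^N|C_N|/K_N .
\end{equation}
The known values are $K_1=1$ and $K_2=3/2$ \cite{ljy}. Our main result is
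\begin{equation}\label{main}
\begin{array}{ll}
K_N=1 & \text{for } N\ge10,\\[2pt]
1\le K_N\le3 & \text{for } 4\le N\le9,\\[2pt]
1\le K_3\le45/32 . &
\end{array}
\end{equation}

The lower bounds follow from $r=1$, $s=N$ and $\theta=(dz_1,\dots,dz_N)$, with $z_j=k_{2j-1}+ik_{2j}$. Here $\Omega$ is the standard K\"ahler form and $\eta=1$. For comparison, the area of the Dirac hypersphere in Ref.~\cite{zhang} gives
\begin{equation}\label{dirac}
|\eta_{\rm Dirac}|=\frac{(2N)!}{2^{N^2-N+1}N!}
=1,\ \tfrac32,\ \tfrac{15}{16},\ \tfrac{105}{512},\dots
\end{equation}
This decreases from $N=2$ on. Hence for no $N\ge3$ does the Dirac relation extend to an inequality with the same constant.

The upper bounds concern one point $\mathbf k$, where we choose coordinates with $g_{ab}=\delta_{ab}$ and identify top-degree forms with numbers. The matrices
\begin{equation}
\rho=\frac1{2N}\sum_aX_aX_a^\dagger,\qquad
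\rho'=\frac1{2N}\sum_aX_a^\dagger X_a
\end{equation}
are positive semidefinite with unit trace. They describe how the interband weight is shared among the occupied and among the empty states. Let $x$ and $x'$ be their largest eigenvalues. Moving a one-form around the trace gives
\begin{equation}\label{dual}
\tr\Omega'^{\,j}=-\tr\Omega^j\qquad(j\ge1).
\end{equation}
So the exchange $\theta\leftrightarrow\theta^\dagger$ preserves $g$ and $|\eta|$ and swaps $\rho$ with $\rho'$. We may therefore assume $x\ge x'$.

\hd{Chern density as a sum of Gaussian averages.} For a square matrix $A$ with commuting entries, define $h_j(A)$ by
\begin{equation}\label{gen}
\sum_{j\ge0}t^jh_j(A)=\frac1{\det(1-tA)}
=\exp\sum_{j\ge1}\frac{t^j}{j}\tr A^j .
\end{equation}
For a numerical matrix, $h_j$ is the complete symmetric polynomial of the eigenvalues, and $0\le h_j(A)\le(\tr A)^j$ if $A\ge0$. If $u$ is a standard complex Gaussian vector, Wick's theorem gives
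\begin{equation}\label{wick}
\E\,(u^\dagger Au)^j=j!\,h_j(A).
\end{equation}
This is a polynomial identity, so it also holds for matrices of two-forms. Up to normalization, $S_j=h_j(\Omega)$ and $S'_j=h_j(\Omega')$ are the Segre forms of the occupied and the empty bundle. Equation~(\ref{wick}) is the Gaussian version of their known representation as spherical averages \cite{div}.

By Eq.~(\ref{dual}), the series $S(t)=\sum t^jS_j$ and $S'(t)=\sum t^jS'_j$ are inverse to each other. The coefficients of $t^N$ in $SS'$ and in $(t\partial_tS)S'$ give
\[
\sum_{l=0}^NS_{N-l}S'_l=0,\qquad
\sum_{l=0}^N(N-l)S_{N-l}S'_l=\tr\Omega^N .
\]
Subtracting a multiple of the first identity from the second, we have for any integer $c$
\begin{equation}\label{newton}
|\eta|\le\sum_{l=0}^N|c-l|\,M_l,\qquad
M_l=\frac{|S_{N-l}S'_l|}{N!}.
\end{equation}
The freedom to choose $c$ will be essential.

We use two standard norms \cite{hl}. The comass of a $p$-form is its largest value on an orthonormal $p$-frame. The mass $|\beta|_1$ is the least sum of absolute coefficients in an expansion of $\beta$ into unit simple forms. The wedge product with a unit simple form of complementary degree evaluates a form on the orthogonal plane. So for complementary degrees, $|\gamma\beta|$ is at most the comass of $\gamma$ times $|\beta|_1$.

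Let $\alpha$ be a row vector of complex one-forms on Euclidean $\mathbb R^{2p}$, with $\|\alpha\|^2=\sum_a\|\alpha_a\|^2$, and let $\omega=\frac i2\alpha\alpha^\dagger$. In a suitable orthonormal frame, $\omega=\sum_{j=1}^p\mu_j\,dk^{2j-1}dk^{2j}$ with
\[
|\mu_j|=|\mathrm{Im}\,\alpha_{2j-1}\alpha_{2j}^\dagger|
\le\tfrac12(\|\alpha_{2j-1}\|^2+\|\alpha_{2j}\|^2).
\]
Expanding $\omega^l$ and applying Maclaurin's inequality to the $|\mu_j|$ gives a form of Wirtinger's inequality,
\begin{equation}\label{wirt}
\Big|\frac{\omega^l}{l!}\Big|_1\le\binom pl\Big(\frac{\|\alpha\|^2}{2p}\Big)^l .
\end{equation}

\hd{The link between Segre forms and interband weight.} We now derive three bounds on $M_l$.

First take $\alpha=u^\dagger\theta$, so that $\omega=u^\dagger\Omega u$, and restrict it to any $2j$-plane with $j\ge1$. There $\|\alpha\|^2/2j=u^\dagger\tilde\rho u$, where $\tilde\rho\ge0$ is the average of $X_aX_a^\dagger$ over an orthonormal frame of the plane and has unit trace. By Eq.~(\ref{wirt}) with $l=p=j$, and by Eq.~(\ref{wick}), the value of $S_j$ on this plane is at most $j!\,h_j(\tilde\rho)\le j!$ in modulus. So $S_j$ has comass at most $j!$.

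Next write $S'_l=\E\,\omega_w^l/l!$, where $\omega_w=w^\dagger\Omega'w$ and $w\in\mathbb C^s$ is Gaussian. The comass bound gives
\begin{equation}\label{Mmass}
M_l\le\frac{(N-l)!}{N!}\,\E\Big|\frac{\omega_w^l}{l!}\Big|_1 .
\end{equation}
Equation~(\ref{wirt}) with $\alpha=(\theta w)^\dagger$ and $p=N$ bounds the mass by $\binom Nl(w^\dagger\rho'w)^l$. The factorials cancel in the average. Together with the exchanged statement, this gives the first two bounds,
\begin{equation}\label{M12}
M_l\le h_l(\rho'),\qquad M_l\le h_{N-l}(\rho).
\end{equation}

The third bound is useful when one occupied state carries most of the weight. Let $v$ be a unit eigenvector of $\rho$ with eigenvalue $x$, and put $\epsilon=1-x$. Split $\rho'=A+B$, with
\[
A=\frac1{2N}\sum_aX_a^\dagger vv^\dagger X_a .
\]
Then $A,B\ge0$, $\tr A=x$ and $\tr B=\epsilon$. The $X_a$ are orthonormal for the real inner product $\mathrm{Re}\tr XY^\dagger$. For a unit vector $w$, Bessel's inequality applied to $vw^\dagger$ and to $ivw^\dagger$ gives $\sum_a|v^\dagger X_aw|^2\le2$. Hence
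\begin{equation}\label{bessel}
A\le1/N .
\end{equation}

Correspondingly $\omega_w=\omega_0+\omega_1$, where $\omega_0=\frac i2\bar\xi\xi$ is built from the scalar one-form $\xi=v^\dagger\theta w$, and $\omega_1$ is built from $(1-vv^\dagger)\theta w$. Write $a=w^\dagger Aw$ and $b=w^\dagger Bw$. The form $\omega_0$ is simple, with norm at most $Na$. So for $l\ge1$,
\[
\frac{\omega_w^l}{l!}=\frac{\omega_1^l}{l!}+\omega_0\frac{\omega_1^{l-1}}{(l-1)!}.
\]
In the last term we may replace $\omega_1$ by its restriction to the orthogonal complement of the plane of $\omega_0$. We apply Eq.~(\ref{wirt}) with $p=N$ to the first term and with $p=N-1$ to the second. Since $N\binom{N-1}{l-1}=l\binom Nl$,
\begin{equation}\label{split}
\Big|\frac{\omega_w^l}{l!}\Big|_1\le\binom Nl
\Big[b^l+l\,a\Big(\frac{Nb}{N-1}\Big)^{l-1}\Big].
\end{equation}
Now $\E b^l/l!=h_l(B)\le\epsilon^l$. Differentiating Eqs.~(\ref{gen}) and (\ref{wick}) at $B$ in the direction $A$ gives
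\begin{align*}
\frac{\E\,ab^{l-1}}{(l-1)!}&=\sum_{j=0}^{l-1}\tr(AB^j)\,h_{l-1-j}(B)\\
&\le\Big(x+\frac{l-1}N\Big)\epsilon^{l-1},
\end{align*}
where Eq.~(\ref{bessel}) was used for $j\ge1$. Insert these averages into Eqs.~(\ref{Mmass}) and (\ref{split}). With $q=N\epsilon/(N-1)$ and $\epsilon^l\le\epsilon q^{l-1}$, we obtain
\begin{equation}\label{M3}
M_l\le\Big(1+\frac{l-1}N\Big)q^{l-1}.
\end{equation}

Finally we bound $h_j(\rho)$. Separating the largest eigenvalue gives
\begin{equation}
h_j(\rho)\le H_j(x):=\sum_{i=0}^jx^{j-i}(1-x)^i .
\end{equation}
By Eq.~(\ref{wick}), $h_j$ is convex on positive semidefinite matrices, so $H_j$ is convex on $[0,1]$. Also $H_{j+1}\le H_j$. If $x\le1/2$, the spectrum of $\rho$ is a convex combination of permutations of $(\frac12,\frac12,0,\dots)$, and convexity gives
\begin{equation}\label{half}
h_j(\rho)\le H_j(\tfrac12)=(j+1)/2^j .
\end{equation}

\hd{The link between quantum volume and Chern number.} In Eq.~(\ref{newton}) we bound the terms with $l<c$ by $h_{N-l}(\rho)$. For $l>c$, Eq.~(\ref{M3}) gives $|\eta|\le U_c(x)$, where
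\begin{align}\label{U}
U_c(x)={}&\sum_{l=0}^{c-1}(c-l)H_{N-l}(x)\nonumber\\
&+\sum_{j=c}^{N-1}(j-c+1)\Big(1+\frac jN\Big)q^j .
\end{align}
This function is convex, so on any interval it is enough to check the two endpoints. If $x\le1/2$, then also $x'\le1/2$. In that case we use Eqs.~(\ref{M12}) and (\ref{half}) on both sides of $c$ and get $|\eta|\le W_c$, where
\begin{equation}\label{W}
W_c=\sum_{l=0}^{c-1}(c-l)\frac{N-l+1}{2^{N-l}}+\sum_{l=c+1}^N(l-c)\frac{l+1}{2^l}.
\end{equation}

Let $N\ge10$. There are three cases. Infinite series below are summed with $\sum_{j\ge1}jq^j=q/(1-q)^2$ and $\sum_{j\ge1}j^2q^j=q(1+q)/(1-q)^3$.

(i) For $0.7\le x\le1$ take $c=1$. We have $U_1(1)=1$. At $x=0.7$ we have $q\le1/3$ and $H_j\le0.7^{j+1}/0.4$, so
\[
U_1(0.7)\le\frac{0.7^{11}}{0.4}+\sum_{j\ge1}\frac{j(1+j/10)}{3^j}<0.05+0.9 .
\]
Convexity gives $|\eta|\le1-\epsilon/6$ on this interval.

(ii) For $0.5\le x\le0.7$ take $c=4$. At the right endpoint,
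\begin{align*}
U_4(0.7)&\le\frac{0.7^8}{0.4}\,(4\cdot0.7^3+3\cdot0.7^2+2\cdot0.7+1)\\
&\quad+\sum_{j\ge4}\frac{(j-3)(1+j/10)}{3^j}<0.756+0.042 .
\end{align*}
At the left endpoint, for $N=10$,
\begin{align*}
U_4(\tfrac12)&=\frac{15}{64}+\sum_{j=4}^9(j-3)\Big(1+\frac j{10}\Big)\Big(\frac59\Big)^j\\
&<0.235+0.684,
\end{align*}
while for $N\ge11$,
\begin{align*}
U_4(\tfrac12)&\le\frac{133}{1024}+\sum_{j\ge4}(j-3)\Big(1+\frac j{11}\Big)\Big(\frac{11}{20}\Big)^j\\
&<0.130+0.717 .
\end{align*}
Hence $|\eta|<0.92$ on this interval.

(iii) For $x\le0.5$ take $c=5$. For $N=10$, $W_5=483/512<0.95$. For $N\ge11$, the first sum in Eq.~(\ref{W}) is at most $135/512$ and the second at most $9/16$, so $W_5<0.83$.

The three cases combine into
\begin{equation}\label{stab}
|\eta|\le1-\frac{1-\max(x,x')}{20}\qquad(N\ge10).
\end{equation}
This proves $K_N=1$, and therefore $V\ge\pi^N|C_N|$.

For $4\le N\le9$ take $c=2$. Summing Eq.~(\ref{W}) gives $W_2=3-N(N-1)/2^N$, which covers $x\le1/2$. For $x\ge1/2$ we have $U_2(1)=3$, and Eq.~(\ref{U}) gives the following values, rounded upward:
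\[
\begin{array}{c|cccccc}
N&4&5&6&7&8&9\\ \hline
U_2(\frac12)&2.83&2.84&2.76&2.62&2.46&2.31
\end{array}
\]
Convexity proves $K_N\le3$.

\hd{The six-dimensional case.} For $N=3$ a different grouping of terms is more efficient. Wick's theorem gives
\[
R:=\E\,(u^\dagger\Omega u)(u^\dagger\Omega^2u)=\tr\Omega\,\tr\Omega^2+\tr\Omega^3 .
\]
Let $R'$ be the same average for $\Omega'$. By Eq.~(\ref{dual}),
\begin{equation}\label{RR}
\eta=(R-R')/12 .
\end{equation}
Fix $u$, and put $\alpha=u^\dagger\theta$ and $\sigma_n=\alpha\theta_n^\dagger$, where $\theta_n$ is the $n$th row of $\theta$. With $\alpha^{(m)}$ denoting the entries of $\alpha$, define the three-forms $\tau_{mn}=\alpha^{(m)}\sigma_n$. Then
\begin{equation}\label{tau}
(u^\dagger\Omega u)(u^\dagger\Omega^2u)=\frac i8\sum_{m,n}\tau_{mn}\bar\tau_{mn}.
\end{equation}

We estimate this sum in an auxiliary Euclidean metric $\hat g$, to be chosen later. In any such metric, $|\tau\bar\tau|\le\|\tau\|^2\sqrt{\det\hat g}$. We claim that
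\begin{equation}\label{cubic}
\sum_m\|\tau_{mn}\|^2\le\tfrac14\|\alpha\|^4\|\theta_n\|^2,
\end{equation}
with all norms taken in $\hat g$. To see this, add zero columns so that $s\ge6$ and use a singular value decomposition. A unitary change of the empty states brings $\alpha$ to the form $\alpha^{(m)}=\sqrt{p_m}f_m$ for $m\le6$, with the other entries zero and with $f_1,\dots,f_6$ an orthonormal basis of complex one-forms. Expand the conjugate of the $j$th entry of $\theta_n$ as $\sum_l\phi_{jl}f_l$. Then
\[
\sigma_n=\sum_{j<l\le6}(\sqrt{p_j}\,\phi_{jl}-\sqrt{p_l}\,\phi_{lj})f_jf_l .
\]
With $P=\sum_mp_m=\|\alpha\|^2$, the Cauchy--Schwarz inequality bounds the left side of Eq.~(\ref{cubic}) by
\[
\sum_{j<l\le6}(P-p_j-p_l)(p_j+p_l)(|\phi_{jl}|^2+|\phi_{lj}|^2).
\]
Each weight is at most $P^2/4$, which proves the claim.

To choose $\hat g$, let $\Gamma_{ab}=\alpha_a\alpha_b^\dagger$. Rotate the $g$-orthonormal frame so that $\mathrm{Re}\,\Gamma=\mathrm{diag}(\gamma_1\ge\dots\ge\gamma_6)$, and put $\nu_j=(\gamma_{2j-1}+\gamma_{2j})/2$. Take
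\[
\hat g=\mathrm{diag}(\nu_1,\nu_1,\nu_2,\nu_2,\nu_3,\nu_3)+\delta\cdot1,\qquad\delta>0 .
\]
In this metric $\|\alpha\|^2\le6$ and $\sum_n\|\theta_n\|^2=2\sum_j(\nu_j+\delta)^{-1}$, while $\sqrt{\det\hat g}=\prod_j(\nu_j+\delta)$. Letting $\delta\to0$, we find that Eq.~(\ref{tau}) has modulus at most $\frac94e_2(\nu)$. Here $e_2$ is the second elementary symmetric polynomial.

Any $j$ eigenvectors of $\Gamma$ lie in the complexification of a real subspace of dimension at most $2j$. Since $\Gamma\ge0$, the sum of their eigenvalues is at most the trace of $\mathrm{Re}\,\Gamma$ on that subspace, hence at most $\gamma_1+\dots+\gamma_{2j}$ for $j\le3$. So the spectrum of $\Gamma$ is majorized by $(2\nu_1,2\nu_2,2\nu_3,0,0,0)$. As $e_2$ is Schur-concave,
\[
4e_2(\nu)\le\tfrac12\big[(\tr\Gamma)^2-\tr\Gamma^2\big].
\]
The right side is a polynomial in $u$. Put $T=\sum_{a,b}|\tr X_aX_b^\dagger|^2$, which is at least $6$ by its diagonal terms. Wick's theorem gives $\E(\tr\Gamma)^2=36(1+\tr\rho^2)$ and $\E\tr\Gamma^2=T+36\tr\rho'^2$. Therefore
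\begin{equation}
|R|\le\tfrac9{32}\big[36-T+36(\tr\rho^2-\tr\rho'^2)\big].
\end{equation}
The bound on $|R'|$ has $\rho$ and $\rho'$ exchanged, so the purities cancel in the sum. Equation~(\ref{RR}) now gives $|\eta|\le\frac3{64}(36-T)\le\frac{45}{32}$. This completes the proof of Eq.~(\ref{main}).

\hd{Geometrical property of the optimal bands.} For $N\ge10$, Eq.~(\ref{stab}) shows that $|\eta|=1$ requires $x=1$ or $x'=1$. If $x=1$, then $\theta=v\alpha$ for a single row $\alpha$, and $|\eta|=\prod_j|\mu_j|$ with $|\mu_j|\le1$. Equality means $\alpha_{2j}=\pm i\alpha_{2j-1}$ for all $j$. The case $x'=1$ is the exchanged one. Thus $|\eta|=1$ holds exactly when two conditions are met: only one occupied state, or only one empty state, takes part in the interband transitions; and the real span of the $X_a$ is a complex subspace. These are the tangent planes of the linear projective spaces $\mathbb{CP}^N$ in the Grassmannian. Integrating Eq.~(\ref{stab}) also gives the cost of sharing the weight among several states,
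\begin{equation}
V-\pi^N|C_N|\ge\frac1{20}\int\big[1-\max(x,x')\big]\,dV,
\end{equation}
where $dV=\sqrt{\det g}\,d^{2N}k$.

These planes remain locally optimal for all $N\ge4$. At $x=0.9$ we have $q\le2/15$, so
\[
U_1(0.9)\le H_4(0.9)+\sum_{j\ge1}j\Big(1+\frac j4\Big)\Big(\frac2{15}\Big)^j<0.739+0.236 .
\]
By convexity, $|\eta|\le1$ whenever $N\ge4$ and one state carries at least $90\%$ of the weight. Near $x=1$,
\begin{equation}
U_1=1-\frac{N(N-3)}{N-1}\,\epsilon+O(\epsilon^2).
\end{equation}
The slope changes sign at $N=3$. This agrees with Eq.~(\ref{dirac}), where the Dirac value exceeds $1$ at $N=2$ and falls just below it at $N=3$.

\hd{Implementation.} The value $V=\pi^N|C_N|$ is attained in every even dimension with $N+1$ orbitals. Write the Brillouin zone as a product of $N$ two-dimensional tori. On the $j$th torus choose a smooth map $[y_j:y'_j]$ to $\mathbb{CP}^1$ with degree $d_j\ge1$ and nonnegative Jacobian. For example, wrap each of $d_j$ disjoint discs once around the sphere and keep the map constant elsewhere. Let the occupied state $|\psi\rangle$ be the normalized coefficient vector of the polynomial
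\begin{equation}
\prod_{j=1}^N(y_j+y'_jt),
\end{equation}
and take $H=1-2|\psi\rangle\langle\psi|$. Its hoppings decay faster than any power of the distance.

Multiplication of linear factors is a holomorphic map $(\mathbb{CP}^1)^N\to\mathbb{CP}^N$ of degree $N!$. The Bloch map therefore has nonnegative Jacobian and degree $N!\prod_jd_j$. On $\mathbb{CP}^N$, whose volume is $\pi^N/N!$, the ratio $\eta$ is constant with modulus $1$. Hence
\begin{equation}
|C_N|=\prod_jd_j,\qquad V=\pi^N|C_N| .
\end{equation}
Reflecting $k_1$ reverses the sign of $C_N$, and a constant Hamiltonian covers $C_N=0$. So for $N\ge10$ the least quantum volume at a given Chern number is exactly $\pi^N|C_N|$. For every $N\ge3$ these models have a smaller volume than any Dirac model of Ref.~\cite{zhang} with the same nonzero $C_N$.

The bound (\ref{vol}) needs only the total quantum metric, which can be extracted from excitation rates under periodic modulation \cite{og,zhang}. For instance, in six dimensions a measured volume below $32\pi^3/45$ implies $C_3=0$, whatever the number of bands.

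\hd{Concluding remarks.} We have extended the relation between quantum metric and Chern number from Dirac models to arbitrary multi-band insulators in every even dimension, with the optimal constant for all $N\ge10$. The exact value of $K_N$ for the seven cases $3\le N\le9$ is not determined here. We conjecture that it is $1$, which would make four dimensions the only exception. Our optimal models also carry first Chern numbers on two-dimensional slices. The inequality holds whether or not such weak invariants are present, but the least volume under the extra condition that they all vanish is a separate problem, which we have not solved.

\end{document}
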